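\documentclass[12pt]{iopart}
\usepackage{iopams}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\ep}{\varepsilon}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\RE}{\mathrm{Re}\,}
\newcommand{\IM}{\mathrm{Im}\,}

\begin{document}

\title[Condensate kinetics from the Schr\"odinger equation]{Second order kinetics of condensate and non-condensate derived from the many-body Schr\"odinger equation on the collisional timescale}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Second order kinetic theories of partially condensed Bose gases, such as that of Proukakis [J. Phys. B {\bf 34}, 4737 (2001)], assume a truncation of the equations of motion, a Wick decoupling and a Markov approximation. We remove all three assumptions for a condensate in a tight dimple, where atoms interact with strength $\lambda$, coupled by tunnelling to an infinite ideal cloud of finite density. For a condensate of order $1/\lambda$ atoms, we prove that the exact evolution follows a nonlinear quasiparticle kinetic equation for times of order $\lambda^{-2}$, with relative error $\lambda^{1/6-\eta}$ for any $\eta>0$. Over such times binary collisions change the condensate by a finite fraction. We also obtain the accompanying change in the energy distribution of the cloud. For a thermal cloud the equation is a growth law of the Gardiner-Zoller form, and it remains valid through saturation, up to times given by any power of $1/\lambda$.
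\end{abstract}

\pacs{03.75.Kk, 05.70.Ln, 05.30.Jp}

\maketitle

\section{Introduction}

The exchange of atoms between a Bose-Einstein condensate and its thermal cloud is usually described by kinetic equations of second order in the interaction. Following Kirkpatrick and Dorfman \cite{KD}, such equations were formulated for trapped gases by Zaremba, Nikuni and Griffin \cite{ZNG} and by Walser et al. \cite{Walser}. Proukakis \cite{Prouk} recovered the theory of \cite{Walser} from a hierarchy of equations of motion in the Hartree-Fock-Bogoliubov (HFB) basis, and quasiparticle versions were given in \cite{ITG,Wachter}. A growth equation for a condensate in contact with a thermal bath was obtained by Gardiner et al. \cite{GZ}. Growth into a dimple potential has been studied experimentally and with kinetic models \cite{SK,Garrett,DM}, and golden rule rates have been computed for the related growth of boson stars \cite{CSX}. All these derivations are formal. In \cite{Prouk}, for instance, the hierarchy is truncated, higher averages are decoupled by Wick's theorem and memory is discarded, and the smallness of the omitted terms is singled out as an assumption still to be tested.

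Rigorous work has so far addressed other regimes. Bo{\ss}mann et al. \cite{BPPS} expanded the dynamics of $N$ mean field bosons to all orders at fixed times. The closest result to ours is that of Chen and Hott \cite{CH1,CH2}, who derived HFB equations with Boltzmann corrections for a homogeneous condensate of density $N$, for times of order $(\log N)^2$. In that window the collisional terms are corrections of order $1/N$, up to logarithms, and the condensate is essentially unchanged. Kinetic times have been reached for time correlations of a Fermi gas near equilibrium \cite{MNST}. Chen and Mezher \cite{CM} obtain condensation of trapped bosons through a mean field limit, the mechanism being a coupling to radiation. The weak coupling limit of Davies \cite{Davies} concerns a fixed small system and leads to a linear equation. We know of no derivation from the Schr\"odinger equation in which binary collisions with a cloud change a macroscopic condensate by a finite fraction.

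In this paper we give such a derivation. The mean field is of order one and changes by order one, the anomalous amplitudes are retained in full, and no noise or closure hypothesis is introduced. The price is a restriction on the geometry: atoms interact only inside a dimple, and the surrounding cloud is ideal and infinite. We make use of the Araki-Woods representation \cite{AW}, number-conserving variables \cite{G97,CD}, incoming and outgoing fields \cite{GC}, Hepp's expansion around a classical solution \cite{Hepp} and perturbed test functions \cite{PSV}. The step that takes us to collisional times is the observation that the atoms which have left the dimple record the number that remain. The expansion can therefore be restarted around a new condensate in each branch of the wavefunction, with no interference between branches.

The paper is arranged as follows. Section 2 defines the system and states the result, and section 3 sets up a number-conserving expansion. In section 4 we solve the dynamics over one short interval and then iterate. Section 5 compares the outcome with existing kinetic theories, and section 6 concludes. The appendices contain the linear theory and the estimates which replace the usual decoupling approximations.

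\section{Formalism}

Our hamiltonian is ($\hbar=1$)
\begin{equation}
H=Ea^\dag a+\frac{\lambda}{2}a^\dag a^\dag aa+\int e\,b^\dag(e)b(e)\,de-a^\dag b(g)-b^\dag(g)a . \label{H}
\end{equation}
Here $a$ annihilates an atom in the dimple, $b(e)$ annihilates a cloud atom of energy $e$, and $b(f)=\int f^*b\,de$. The tunnelling amplitude $g(e)$ is infinitely differentiable, positive on a band $(e_-,e_+)$ and zero outside it. The undisturbed cloud is Gaussian, with no anomalous averages and with $\langle b^\dag(e)b(e')\rangle=n(e)\delta(e-e')$. The function $n$ is smooth and positive on the closed band, and need not be thermal. We keep $E$, $g$ and $n$ fixed as $\lambda\downarrow0$, and write $\ep=\sqrt\lambda$.

\subsection{Mean field and collisional integrals}

Let $\Sigma(z)=\int g^2(e)(e-z)^{-1}de$. For a chemical potential $\Omega<e_-$ we abbreviate $\omega=e-\Omega$, $\Sigma=\Sigma(\Omega)$ and $\Sigma'=\Sigma'(\Omega)$. The stationary Gross-Pitaevskii solution has amplitude $A/\ep$ in the dimple, has a tail $q(e)/\ep$ in the cloud, and contains $M/\lambda$ atoms, where
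\begin{equation}
A^2=\Omega-E+\Sigma,\qquad q=Ag/\omega,\qquad M=A^2(1+\Sigma'). \label{GP}
\end{equation}
We work on the interval $\cI$ of values $\Omega<e_-$ for which
\begin{equation}
A^2>0,\qquad E+2A^2<e_++\Sigma(e_+). \label{cond}
\end{equation}
The second condition prevents a quasiparticle level from splitting off the top of the band. On $\cI$ both $A$ and $M$ increase with $\Omega$. For weak tunnelling and $E<e_-$, the interval runs approximately from $E$ to $\min\{e_-,(E+e_+)/2\}$.

Put $D(z)=z+\Sigma(\Omega+z)-\Sigma$. An atom incident with energy $e$ has Bogoliubov amplitudes $u(e)$, $v(e)$ in the dimple, given by
\begin{equation}
[A^2-D(\omega+i0)]u+A^2v=g,\qquad A^2u+[A^2-D(-\omega)]v=0 . \label{uv}
\end{equation}
Appendix A shows that this system is nonsingular. With subscripts referring to energies $e_1,e_2,e_3$, we define
\begin{equation}
\cM=2A\left[u_3^*(u_1u_2+u_1v_2+v_1u_2)+v_3^*(v_1v_2+u_1v_2+v_1u_2)\right]. \label{vertex}
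\end{equation}
For a real polynomial $\phi(e)$, the collisional integral is
\begin{equation}
\fl \cC_\phi(\Omega)=\pi\int de_1de_2\,|\cM|^2(\phi_3-\phi_1-\phi_2)\left[n_1n_2(1+n_3)-(1+n_1)(1+n_2)n_3\right], \label{coll}
\end{equation}
with $e_3=e_1+e_2-\Omega$. We write $\Gamma=-\cC_1$ for the case $\phi=1$. The kinetic equation to be derived is
\begin{equation}
\frac{d}{d\tau}M(\Omega(\tau))=\Gamma(\Omega(\tau)),\qquad \Omega(0)=\Omega_0,\qquad \tau=\lambda^2t . \label{kin}
\end{equation}

\subsection{Initial state}

We represent the cloud as the vacuum $|0\rangle$ of two Bose fields $\alpha_\pm(e)$ \cite{AW}, with
\begin{equation}
b=\sqrt{1+n}\,\alpha_++\sqrt n\,\alpha_-^\dag,\qquad Q_\phi=\int\phi\,(\alpha_+^\dag\alpha_+-\alpha_-^\dag\alpha_-)\,de .
\end{equation}
It is convenient to let $e$ range over the real line, the added modes being uncoupled. Each $\phi$ is continued off the band as a bounded smooth function. The free cloud evolves with $L=\int e(\alpha_+^\dag\alpha_+-\alpha_-^\dag\alpha_-)de$. The operator $Q_\phi$ has the same commutators with $b$ and $b^\dag$ as $\int\phi\,b^\dag b\,de$, so a change in $\langle Q_\phi\rangle$ is the change in that moment of the cloud population. We call $Q=Q_1$ the charge.

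The sum $a^\dag a+Q$ is conserved. In the sector where it equals $\cN$, the dimple occupation is $N_d=\cN-Q$, and (\ref{H}) becomes an operator on the cloud alone,
\begin{equation}
H=L+EN_d+\frac\lambda2N_d(N_d-1)-\sqrt{N_d}\,b(g)-b^\dag(g)\sqrt{N_d}. \label{Hred}
\end{equation}
We set the square root to zero for $N_d<0$, which leaves the physical subspace $N_d\ge0$ invariant. The evolution is well defined. Indeed, the coupling in (\ref{H}) is bilinear and the other terms conserve the number of excitations, so the Dyson series converges for short times on vectors with finitely many excitations and keeps all moments of that number finite.

For an integer $m$, define $\Omega_m$ by $M(\Omega_m)=\lambda m$, and let $W_m=\exp\{[b^\dag(q)-b(q)]/\ep\}$ with $q$ taken at $\Omega_m$. Given $\Omega_0\in\cI$, let $\cN$ be the integer part of $M(\Omega_0)/\lambda$. The initial state is $W_\cN|0\rangle$, restricted to $N_d\ge0$ and normalised. It describes a condensate of $\cN$ atoms immersed in the cloud. The restriction removes a weight smaller than any power of $\lambda$.

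\subsection{Main result}

\begin{theorem}
Suppose that the solution of (\ref{kin}) stays in $\cI$ for $0\le\tau\le\tau_0$. For any $\eta,P>0$, the following hold for the exact evolution as $\lambda\to0$, uniformly in $\lambda\le\tau\le\tau_0$.

(i) The occupation of the dimple obeys
\begin{equation}
\mathrm{Prob}\left\{\left|\lambda a^\dag a-A^2(\Omega(\tau))\right|>\lambda^{1/6-\eta}\right\}=O(\lambda^P). \label{res1}
\end{equation}

(ii) For each real polynomial $\phi$, the cloud obeys
\begin{equation}
\fl \lambda\left[\langle Q_\phi\rangle_t-\langle Q_\phi\rangle_0\right]=\int_0^\tau\cC_\phi(\Omega(\tau'))\,d\tau'+\left[\int\phi q^2de\right]_{\Omega_0}^{\Omega(\tau)}+O\left((1+\tau)\lambda^{1/6-\eta}\right). \label{res2}
\end{equation}

(iii) Let $n=(\mathrm{e}^{\beta(e-\mu)}-1)^{-1}$ with $\mu\in\cI$, and suppose that $2e_--\min(\Omega_0,\mu)<e_+$. Then, for $\Omega$ between $\Omega_0$ and $\mu$,
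\begin{equation}
\Gamma(\Omega)=\Gamma^+(\Omega)\left[1-\mathrm{e}^{\beta(\Omega-\mu)}\right],\qquad \Gamma^+>0, \label{GZ}
\end{equation}
and $\Omega(\tau)\to\mu$. In this case (i) and (ii) hold with $\tau_0=\lambda^{-B}$ for any fixed $B$.
\end{theorem}

The second term of (\ref{res2}) is the growth of the condensate tail. The proof also shows that, near the dimple, the state remains a superposition of Gross-Pitaevskii condensates carrying at most $\lambda^{-\eta}$ excitations.

\section{Number-conserving expansion}

\subsection{Incoming and outgoing fields}

The fields $\alpha_\pm(x)=(2\pi)^{-1/2}\int \mathrm{e}^{\pm iex}\alpha_\pm(e)\,de$ move to the right at unit speed under $L$. By a {\em local field} we mean an operator $b(f)+b^\dag(f')$ in which $f$ and $f'$ are $g$ times smooth functions. Its coefficients in terms of $\alpha_\pm(x)$ and $\alpha_\pm^\dag(x)$ are Schwartz functions of $x$.

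We introduce the scales
\begin{equation}
\ell=\lambda^{-\zeta},\qquad R=\ell^2,\qquad \lambda^{-2/3}\le T\le2\lambda^{-2/3},
\end{equation}
where $\zeta>0$ is small compared with $\eta$ and with one. The regions $x<-\ell$, $|x|\le\ell$ and $x>\ell$ are called incoming, local and outgoing. They contain $N_{in}$, $N_{loc}$ and $N_{out}$ excitations, with charges $Q_{in}$, $Q_{loc}$ and $Q_{out}$. The operator $\hat m=\cN-Q_{out}$ counts the atoms left in and around the dimple.

A quantity is {\em negligible} if it can be made smaller than any prescribed power of $\lambda$ by choosing the order $K$ of the expansion below large enough. In all our approximate vectors, the moments of the number of excitations are bounded by powers of $1/\lambda$. Tails of Schwartz functions beyond a distance $\ell$ are therefore negligible, and in particular we may take $W_m$ to act only on the local region. The letter $\nu$ denotes absolute constants and $C$ denotes constants independent of $\lambda$; both may change from line to line. All estimates are uniform for $\Omega$ in a compact subset of $\cI$.

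We call $\Psi=W_m\chi$ {\em regular with label $m$} if $\chi$ lies in the subspace where
\begin{equation}
\hat m=m,\qquad N_{in}=0,\qquad N_{loc}\le R, \label{reg}
\end{equation}
and where $N_{out}$ is bounded by a fixed power of $1/\lambda$. No Gaussian property is required of $\chi$. The initial state is regular up to a negligible error.

\subsection{Expansion of the hamiltonian}

Fix $m$, put $\Omega=\Omega_m$, and define
\begin{equation}
\fl r=-\RE b(g/\omega),\qquad p=(\Sigma+2A^2)r-\RE b(g),\qquad \tilde Q=Q-\cN+m,
\end{equation}
where $\RE b$ and $\IM b$ are the usual hermitian quadratures. Conjugation by $W_m$ replaces $b$ by $b+q/\ep$, and replaces $N_d$ by
\begin{equation}
N_d=\lambda^{-1}(A^2+\ep X),\qquad X=2Ar-\ep\tilde Q. \label{X}
\end{equation}
Up to a constant, (\ref{Hred}) then reads
\begin{eqnarray}
W_m^\dag HW_m&=&L-\Omega Q+\frac{2A}{\ep}\RE b(g)+(E-\Omega)N_d+\frac\lambda2N_d(N_d-1)\nonumber\\
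&&-\frac{2A\Sigma}{\ep}\sqrt{N_d}-\sqrt{N_d}\,b(g)-b^\dag(g)\sqrt{N_d}.
\end{eqnarray}
We expand $\sqrt{N_d}=\ep^{-1}(A^2+\ep X)^{1/2}$ to degree $K+2$ in $\ep X$. The terms of order $\ep^{-1}$ cancel by (\ref{GP}). Dropping constants, we are left with a finite sum $H_2+\sum_{k\ge1}\ep^kH_{k+2}$ and a remainder, where
\begin{eqnarray}
H_2&=&L-\Omega Q+(\Sigma+2A^2)r^2-2r\,\RE b(g), \label{H2}\\
H_3&=&2Ar^3-A^{-1}(r^2+\tilde Q)p+\mbox{(local field)}. \label{H3}
\end{eqnarray}
Products are symmetrised here. Each $H_{k+2}$ is a sum of {\em vertices of weight $k$}. By this we mean monomials in local fields and $\tilde Q$, of degree at most $k+2$ when $\tilde Q$ counts as two, in which the number of fields has the parity of $k$. The parity follows from the invariance of the expansion under a change of sign of both $\ep$ and $b$.

The Taylor remainder of $\sqrt{N_d}$ is bounded by $C\ep^{K+2}|X|^{K+3}$ for all real $X$. The identity $b^\dag f(N_d)=f(N_d+1)b^\dag$, used before the displacement, lets us keep it to the left of every field. The remainder in $H$ is thus bounded, on any vector $\Phi$, by $\ep^{K+1}$ times a finite sum of norms of monomials of degree at most $2K+7$ applied to $\Phi$.

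\section{Coupled evolution of condensate and non-condensate}

\subsection{Quasiparticle evolution}

Time arguments and dots now refer to the Heisenberg evolution under $H_2$, for which
\begin{equation}
i\dot b=\omega b-g(r+p/\omega). \label{lin}
\end{equation}
Solving the corresponding equations for $\alpha_\pm$ gives
\begin{equation}
\fl \alpha_\pm(x,s)=\mathrm{e}^{\pm i\Omega s}\alpha_\pm(x-s)+\int_0^sds'\,\mathrm{e}^{\pm i\Omega(s-s')}\sum_{F=r,p}\sigma_\pm^F(x-s+s')F(s'), \label{io}
\end{equation}
with Schwartz functions $\sigma_\pm^F$. The next two lemmas are proved in Appendix A.

\begin{lemma}
For each $\phi$ there is a hermitian operator $K_\phi$, smooth in $\Omega$ and given by an integral of products of two local fields, such that the operators $S_\phi=Q_\phi+K_\phi$ commute with $H_2$ and with each other. Every local field is the time derivative of a local field.
\end{lemma}

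Thus $S_\phi$ counts quasiparticles with weight $\phi$. Let $y$ be the hermitian local field with $\dot y=-p$, and set $c=r+iy$. From (\ref{lin}) we have $\dot r=-\IM b(g)$. It follows that $c$ and $\tilde b=b+iyg/\omega$ obey the ordinary Bogoliubov equations
\begin{equation}
i\dot c=\Sigma c+A^2(c+c^\dag)-\tilde b(g),\qquad i\dot{\tilde b}=\omega\tilde b-gc. \label{bog}
\end{equation}

\begin{lemma}
For any local field $F$ and $s\ge0$, we have $F(s)=F^{in}(s)+F'_s$. Here $F^{in}(s)$ is a local field evolved freely with $L-\Omega Q$, and the coefficients $f'_s(x)$ of $F'_s$ satisfy $\|(1+|x|)^jf'_s\|_2\le C_j(1+s)^{-j}$ for all $j$. In particular,
\begin{equation}
c^{in}(s)=\int\left[u\,\mathrm{e}^{-i\omega s}b(e)+v^*\mathrm{e}^{i\omega s}b^\dag(e)\right]de. \label{cin}
\end{equation}
\end{lemma}

The coefficients of $F(s)$ are therefore concentrated near $x=-s$.

The vertex (\ref{H3}) contains the nonlocal operator $\tilde Q$, but this enters only through a time derivative. To see this, put $\varpi=\IM b(g/\omega)$. Equation (\ref{lin}) gives
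\begin{equation}
\frac{d}{ds}(r^2+\tilde Q)=2p\varpi,\qquad \dot\varpi=(1+\Sigma')p-2A^2r .
\end{equation}
Hence the operator $G=A^{-1}[(r^2+\tilde Q)y+y^2\varpi+\frac13(1+\Sigma')y^3]$ satisfies $\dot G=-A^{-1}(r^2+\tilde Q)p-2Ary^2$, up to ordering. Reordering produces only local fields, and by Lemma 1 these can be absorbed into $G$. With $G$ so modified,
\begin{equation}
H_3=V+\dot G,\qquad V=A(c^\dag c^\dag c+c^\dag cc). \label{cubic}
\end{equation}
This is the familiar triplet hamiltonian.

\subsection{Second order collisional integrals}

The following estimate, proved in Appendix B, takes the place of a decoupling approximation.

\begin{lemma}
Let $W_m\chi$ be a regular unit vector, and let $V_1,\dots,V_j$ be vertices of total weight $k$. Let $O$ be a monomial of degree $d$ in local fields and $\tilde Q$, evaluated at a fixed time in $[0,T]$. For any integration region inside $[0,T]^j$,
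\begin{equation}
\left\|O\int V_1(s_1)\cdots V_j(s_j)\chi\,ds_1\cdots ds_j\right\|\le C_{k,d}\,R^{\nu(k+d)}\,T^{k/2}. \label{cluster}
\end{equation}
If one of the $s_i$ is confined to $[0,3\ell]$, then $T^{k/2}$ may be replaced by $T^{(k-1)/2}$.
\end{lemma}

The effective expansion parameter is thus $\ep\sqrt T\sim\lambda^{1/6}$. Let $U(s)$ be the Dyson series in the interaction picture of $H_2$, truncated at total weight $K$. Restoring the phase of the dropped constant, we define
\begin{equation}
\Psi(s)=W_m\mathrm{e}^{-iH_2s}U(s)\chi,\qquad 0\le s\le T. \label{app}
\end{equation}
This vector solves the Schr\"odinger equation except for terms of weight above $K$ and the Taylor remainder. By Lemma 3 these have norm at most $C_K(\lambda^{1/6}R^\nu)^{K+1}$. Integrating over $s$ and using unitarity, we conclude that $\Psi(s)-\mathrm{e}^{-iHs}\Psi$ is negligible.

Define $B_\phi^{(m)}=W_mS_\phi W_m^\dag-Q_\phi$, with the coefficients of its fields restricted to the local region. It commutes with $\hat m$, so we may set $B_\phi=B_\phi^{(\hat m)}$.

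\begin{proposition}
Let $\Psi$ be a regular unit vector with label $m$. Then $\Psi(T)$ differs negligibly from a vector $\Psi'$ with the following properties.

(a) $\Psi'$ is a sum of regular vectors with labels $|m'-m|\le R^\nu$, and the bound on $N_{out}$ has grown by at most $1/\lambda$.

(b) In $\Psi'$, the charge in $x>\ell+T$ equals $\cN-m$. Up to a negligible error, the same holds for the charge in $x>\ell+s$ in $\Psi(s)$.

(c) The quasiparticle sums change by
\begin{equation}
\langle Q_\phi+B_\phi\rangle_{\Psi'}-\langle Q_\phi+B_\phi\rangle_\Psi=\lambda T\,\cC_\phi(\Omega_m)+O(\ep R^\nu). \label{step}
\end{equation}
\end{proposition}

{\em Proof of (a) and (b).} All statements below hold up to negligible terms. Put $\tilde S=\tilde Q+K_1$, which is conserved by $H_2$. In $U$ we write $\tilde Q(s)=\tilde S-K_1(s)$ and commute every $\tilde S$ to the right. This expresses $U\chi$ through products of at most $3K$ fields acting on vectors $\tilde S^j\chi$, which have no incoming excitations.

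For $x>\ell+s$ the integral in (\ref{io}) vanishes, so excitations in this region are the freely translated outgoing excitations of time zero. By Lemma 2, $U$ commutes with $N_{out}$ and $Q_{out}$. This proves (b). For $x<-\ell$ the integral in (\ref{io}) also vanishes, and no field in $U(T)$ reaches $x<-\ell-T$. Hence $N_{in}=0$ at time $T$.

For $|x|\le\ell$, equation (\ref{io}) and Lemma 2 show that $\alpha_\pm(x,T)$ involves only modes near $-T$. So $N_{loc}(T)$ is a quadratic operator in the incoming modes of time zero. It changes $N_{in}$ by at most two, and its norm on a subspace of given $N_{in}$ is at most $C\ell(1+N_{in})$. Since $N_{in}\le3K$ in $U\chi$,
\begin{equation}
\|N_{loc}(T)^jU\chi\|\le C_{j,K}\,\ell^{\,j}\qquad\mbox{for all }j. \label{reset}
\end{equation}
This bound does not involve $R$, and because $R=\ell^2$ it makes the weight of $N_{loc}>R$ negligible. In the same way, the number of excitations in $\ell<x<\ell+T$ has moments bounded by powers of $CTR\ll1/\lambda$.

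Finally, $\hat m-m=Q_{in}+Q_{loc}-\tilde Q$, and Lemma 3 bounds the $j$th moment of $\tilde Q(T)$ by $C_jR^{\nu j}$. After increasing $\nu$, we have $|\hat m-m|\le R^\nu$. For such $m'$, the operator $W_{m'}^\dag W_m$ is a local displacement of size $O(\ep R^\nu)$, which preserves (\ref{reset}). We obtain $\Psi'$ by applying to $\Psi(T)$ the commuting projections that express (a) and (b). \hfill$\square$

{\em Proof of (c).} The operators $W_{m'}S_\phi W_{m'}^\dag$ and $W_mS_\phi W_m^\dag$, each built with its own $\Omega$, differ by the small displacement just mentioned and by a change $O(\lambda R^\nu)$ in the coefficients of $K_\phi$. Their difference is $O(\ep R^\nu)$ on $\Psi'$, so we may use the label $m$ throughout. Put $U=U(T)$. The operator $U^\dag U-1$ contains only terms of weight above $K$, so it is negligible on $\chi$. The left side of (\ref{step}) is then
\begin{equation}
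\langle U\chi,[S_\phi,U]\chi\rangle+O(\ep R^\nu). \label{comm}
\end{equation}
Commutation with $S_\phi$ maps vertices to sums of vertices of the same weight. By the last assertion of Lemma 3, terms with a vertex earlier than $3\ell$ contribute $O(\ep R^\nu)$. We may therefore replace $U$ by the series $U'$ in which all times exceed $3\ell$. In $U'$ every field equals its $F^{in}$ and involves only incoming modes.

Move the factors $\tilde S$ in $U'$ to the right and normal order the fields with respect to $\alpha_\pm$. The operator $S_\phi$ commutes with $\tilde S$ and acts on these fields as $Q_\phi$ does. The commutator thus preserves normal order and removes the terms without fields. Every remaining term has an incoming annihilator acting on $\tilde S^j\chi$ or an incoming creator acting on $\langle\chi|$. Hence $\langle\chi,[S_\phi,U']\chi\rangle$ is negligible, and (\ref{comm}) becomes
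\begin{equation}
\fl \ep^2\langle U_1\chi,[S_\phi,U_1]\chi\rangle+O\left((\ep+\ep^3T^{3/2})R^\nu\right),\qquad U_1=-i\int_{3\ell}^TH_3(s)\,ds .
\end{equation}
Our choice of $T$ makes $\ep^3T^{3/2}$ of order $\ep$.

By (\ref{cubic}) we may replace $H_3$ by $V$, at a cost $O(\ep^2\sqrt T R^\nu)$ from the endpoint values of $G$. The terms linear in the fields that arise on normal ordering $V$ are also time derivatives, and are dropped at the same cost. Only products of three creators then act on $\chi$. Inserting (\ref{cin}) into $V$ gives
\begin{equation}
\frac12\int de_1de_2de_3\,\cM\,\mathrm{e}^{-i(\omega_1+\omega_2-\omega_3)s}\,b^\dag(e_3)b(e_1)b(e_2)+\mathrm{h.c.}, \label{Vin}
\end{equation}
together with terms $bbb$ and $b^\dag b^\dag b^\dag$. The latter oscillate at frequencies bounded away from zero, and their time integrals are $O(1)$.

The first term of (\ref{Vin}) creates two $\alpha_-$ excitations and one $\alpha_+$ excitation. It has weight $\frac12|\cM|^2n_1n_2(1+n_3)$ and changes $Q_\phi$ by $\phi_3-\phi_1-\phi_2$. Its conjugate creates an orthogonal state, with weight $\frac12|\cM|^2(1+n_1)(1+n_2)n_3$ and the opposite change. For smooth compactly supported $f$,
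\begin{equation}
\int d\omega\,f(\omega)\left|\int_{3\ell}^T\mathrm{e}^{i\omega s}ds\right|^2=2\pi Tf(0)+O(\ell).
\end{equation}
Adding the two contributions gives (\ref{step}). \hfill$\square$

\subsection{Evolution on the collisional timescale}

We now prove the theorem. Choose $T$ so that $t$ is a multiple of it, and put $\theta=\lambda^2T$, $\tau_k=k\theta$ and
\begin{equation}
\Delta_k=\hat m-M(\Omega(\tau_k))/\lambda,\qquad \Delta_*=\lambda^{-5/6}R^\nu .
\end{equation}
We construct sums $\Psi_k$ of regular vectors, starting from the regular part of the initial state. To pass from $\Psi_k$ to $\Psi_{k+1}$, apply Proposition 1 to each label, add the results, and discard the labels with $|\Delta_{k+1}|>R\Delta_*$. The last step keeps $\Omega_m$ in a compact subset of $\cI$. We must show that what is discarded is small.

Let $Y=\cN-Q-B_1-\hat m$. This operator commutes with $\hat m$. On a regular vector it acts as $-W_m(Q_{loc}+K_1)W_m^\dag$, and so it is bounded there by $CR$. For a fixed integer $j\ge1$, consider
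\begin{equation}
\cE_k=\langle\Psi_k,(\Delta_k^{2j}+2j\Delta_k^{2j-1}Y)\Psi_k\rangle .
\end{equation}
Since $R\ll\Delta_*$, Young's inequality gives
\begin{equation}
\cE_k=(1+o(1))\langle\Delta_k^{2j}\rangle+O(\Delta_*^{2j}). \label{equiv}
\end{equation}
The operator in $\cE_{k+1}$ commutes with the charge in $x>\ell+T$. By (b), different labels of $\Psi_k$ do not interfere, and we may treat them one at a time.

Take a label for which $\Delta_k$ has the value $\delta$. By (a) and Taylor's formula, the operator in $\cE_{k+1}$ is, on $\Psi'$,
\begin{equation}
\delta^{2j}+2j\delta^{2j-1}(\Delta_{k+1}-\delta+Y)+O\left(R^\nu(|\delta|+R^\nu)^{2j-2}\right).
\end{equation}
By (c) with $\phi=1$, and by (\ref{kin}),
\begin{eqnarray}
\langle\Delta_{k+1}-\delta+Y\rangle_{\Psi'}-\langle Y\rangle_\Psi&=&\lambda T\left[\Gamma(\Omega_m)-\Gamma(\Omega(\tau_k))\right]+O(\ep R^\nu)\nonumber\\
&=&\theta\delta\,[\gamma(\tau_k)+o(1)]+O(\theta\Delta_*).
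\end{eqnarray}
Here $\gamma=d\Gamma/dM$ along the solution, and we have used $\lambda|\delta|\le\lambda R\Delta_*\to0$.

Discarding labels cannot increase $\cE_{k+1}$, because the operator is positive on them. We sum over labels and use $R^\nu\le\theta\Delta_*^2$, Young's inequality and (\ref{equiv}). For any fixed $\gamma_0>0$ and small $\lambda$, this gives
\begin{equation}
\cE_{k+1}\le\left[1+\theta\left(2j\gamma(\tau_k)+\gamma_0\right)\right]\cE_k+C\theta\Delta_*^{2j}. \label{gron}
\end{equation}
Hence $\cE_k\le C\Delta_*^{2j}$ for $\tau_k\le\tau_0$, and the same bound holds before each discard. By (\ref{equiv}), each discarded vector has norm at most $C_jR^{-j}$.

The number of steps is bounded by a power of $1/\lambda$, and so is the accumulated $N_{out}$. By unitarity, the errors of successive steps simply add. Choosing first $j$ and then $K$ large, we find that $\Psi_k$ differs from the exact state by less than any prescribed power of $\lambda$.

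Every label in $\Psi_k$ satisfies $|\lambda m-M(\Omega(\tau_k))|\le\lambda^{1/6}R^\nu$. By (\ref{X}), $\lambda N_d=A^2(\Omega_m)+\ep X$, and on regular vectors the moments of $X$ are bounded by powers of $CR$. Taking $\zeta$ so small that $R^\nu\ll\lambda^{-\eta}$ proves (i).

For (ii) we use $d\langle Q_\phi\rangle/dt=\langle J_\phi\rangle$, with the current
\begin{equation}
J_\phi=-i\sqrt{N_d}\,b(\phi g)+\mathrm{h.c.} \label{J}
\end{equation}
Appendix C shows that, within each step, its exact average may be replaced by its average in the sum of the vectors (\ref{app}). The current commutes with the charge in $x>\ell+s$ up to negligible terms, so by (b) there are no cross terms between labels. For each label, the integrated current is the change of $\langle Q_\phi\rangle$ between $\Psi$ and $\Psi'$, which is given by (\ref{step}). On summing over the $\tau/\theta$ steps, the terms $\langle B_\phi\rangle$ telescope. The errors add up to $O(\lambda\ep R^\nu\tau/\theta)=O(\tau\lambda^{1/6}R^\nu)$, and replacing $\Omega_m$ by $\Omega(\tau_k)$ costs the same. On regular vectors $\lambda\langle B_\phi\rangle=-\int\phi q^2de+O(\ep R^\nu)$, which completes the proof of (\ref{res2}).

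For a thermal cloud, the loss term in (\ref{coll}) is $\mathrm{e}^{\beta(\Omega-\mu)}$ times the gain term. This gives (\ref{GZ}), with
\begin{equation}
\Gamma^+=\pi\int de_1de_2\,|\cM|^2n_1n_2(1+n_3).
\end{equation}
The hypothesis in (iii) ensures that all three energies can lie inside the band, and we show in section 5 that $\cM\ne0$ there. So $\Gamma^+>0$, the solution tends monotonically to $\mu$, and $\gamma(\tau)$ tends to a negative limit. For small $\gamma_0$, the recursion (\ref{gron}) is then contracting after a finite kinetic time. Its conclusion therefore holds uniformly up to $\tau=\lambda^{-B}$, which proves (iii). \hfill$\square$

\section{Link to other kinetic theories}

The vertex (\ref{vertex}) can be simplified. Put $d(\omega)=-D(-\omega)$, $h_i=d(\omega_i)/A^2$ and $w_i=(1+h_i)^{-1}$. The second of equations (\ref{uv}) gives $v_i=-w_iu_i$, so that $\cM=2AZu_1u_2u_3^*$ with
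\begin{equation}
\fl Z=1-(1-w_3)(w_1+w_2)-w_1w_2w_3=\frac{h_1+h_2-h_3+h_1h_2(1+h_3)}{(1+h_1)(1+h_2)(1+h_3)} . \label{Z}
\end{equation}
The function $d$ is concave and positive for $\omega>0$, and it vanishes at zero. On the energy shell $\omega_3=\omega_1+\omega_2$ we therefore have $h_3\le h_1+h_2$, and hence $0<Z<1$. The anomalous amplitudes always reduce the collisional vertex, but never cancel it. Since $Z$ does not tend to one as $\lambda\to0$, omitting them gives the wrong growth rate at leading order.

To compare with \cite{Prouk,Walser}, we note that in the single-particle eigenbasis (\ref{H}) is a binary hamiltonian with $V_{rsmn}=\lambda\psi_r^*\psi_s^*\psi_m\psi_n$, where $\psi_i$ is the amplitude of eigenstate $i$ in the dimple. For a weak mean field, $A\to0$, we have $Z\to1$, while $u$ tends to the amplitude of a bare scattering state. With $N_c=M/\lambda$ and $A^2\simeq\lambda N_c|\psi_0|^2$, equation (\ref{kin}) reduces to
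\begin{equation}
\fl \frac{dN_c}{dt}=4\pi N_c\sum_{123}|V_{0312}|^2\delta(e_1+e_2-e_3-\Omega)\left[n_1n_2(1+n_3)-(1+n_1)(1+n_2)n_3\right].
\end{equation}
This is the rate generated by the normal averages in the condensate kernel $\Gamma_z$ of \cite{Prouk}, including its numerical factor. At finite $A$, equation (\ref{coll}) has the quasiparticle form found in \cite{ITG,Wachter}, and (\ref{GZ}) is the stimulated part of the growth law of \cite{GZ}. The form of these equations is thus known. What the theorem adds is that they describe the exact dynamics over the whole growth curve from a macroscopic seed.

Each assumption of \cite{Prouk} has a proved counterpart in section 4. Truncation at second order is controlled by Lemma 3. Wick's theorem is applied only to incoming modes, where it holds up to negligible terms. The Markov property follows from the renewal of the local state in (\ref{reset}), together with the record of the atom number in Proposition 1(b).

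\section{Conclusions}

We have derived the second order kinetic equations for a condensate in a dimple, and for the cloud that feeds it, from the many-body Schr\"odinger equation. The derivation comes with an explicit error bound and covers finite changes of the condensate and of its mean field. It allows non-thermal clouds, and for thermal clouds it extends through saturation to any polynomial time.

The result does not cover the full setting of \cite{Prouk}. Interactions are confined to one orbital, so collisions among cloud atoms alone do not contribute at leading order. The cloud is infinite, so its incoming distribution is not depleted. We need a smooth tunnelling amplitude, which excludes the power law threshold of a three-dimensional continuum, and we need a macroscopic seed, which excludes the initiation of growth in an empty dimple. We do not expect the exponent $1/6$ to be optimal. For a gas which interacts everywhere, outgoing atoms can collide again, and a corresponding derivation would require further ideas.

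\appendix

\section{Propagation of quasiparticles}

{\em Proof of Lemma 1.} As a classical quadratic form,
\begin{equation}
H_2=\int\omega|b-rg/\omega|^2de+2A^2r^2, \label{pos}
\end{equation}
which is bounded above and below by positive multiples of $\int|b|^2de$ on the band. In the canonical variables $\xi=\sqrt{2/\omega}\,\RE b$ and $\pi=\sqrt{2\omega}\,\IM b$, it equals $\frac12(\pi,\pi)+\frac12(\xi,\mathsf G\xi)$. The operator $\mathsf G$ is bounded and strictly positive, and $\mathsf G-\omega^2$ has range in the span of $\omega^{\pm1/2}g$.

Let $f(z)=\phi(\Omega+\sqrt z)/\sqrt z$, which is analytic for $\RE z>0$. Define, with symmetric ordering,
\begin{equation}
\fl K_\phi=\frac12\left(\pi,[f(\mathsf G)-f(\omega^2)]\pi\right)+\frac12\left(\xi,[\mathsf Gf(\mathsf G)-\omega^2f(\omega^2)]\xi\right).
\end{equation}
The form of $Q_\phi+K_\phi$ is then $\frac12(\pi,f(\mathsf G)\pi)+\frac12(\xi,\mathsf Gf(\mathsf G)\xi)$. These forms have vanishing Poisson brackets with $H_2$ and with each other. For symmetrically ordered quadratic operators, the commutators vanish as well.

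We write the operator differences in $K_\phi$ as Cauchy integrals around both spectra. The difference of the two resolvents has rank at most two, with range in the span of $(\omega^2-z)^{-1}\omega^{\pm1/2}g$. This exhibits $K_\phi$ as an integral of products of local fields, smooth in $\Omega$. Finally, $\dot\xi=\pi$ and $\dot\pi=-\mathsf G\xi$, and $\mathsf G^{-1}$ preserves the class of functions $g$ times smooth. Every local field is therefore the derivative of a local field. \hfill$\square$

{\em Proof of Lemma 2.} Integrating (\ref{lin}) and inserting the result into the definitions of $r$ and $p$ gives a Volterra equation $\mathbf y=\mathbf y_0+k*\mathbf y$ for $\mathbf y=(r,p)$. Here $\mathbf y_0$ evolves freely, and the $2\times2$ kernel $k$ decays faster than any power. We use the Paley-Wiener-Gel'fand theorem \cite{GLS} in the following form. If $(1+s)^jk(s)$ is integrable and $\det[1-\int_0^\infty \mathrm{e}^{izs}k\,ds]\ne0$ for $\IM z\ge0$, then $\mathbf y=\mathbf y_0+\varrho*\mathbf y_0$ with $(1+s)^j\varrho(s)$ integrable. The bound on $\varrho$ is locally uniform in $\Omega$, by continuity of inversion in the weighted convolution algebra.

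A zero of the determinant gives a solution of (\ref{lin}) and its conjugate with $(r,p)\propto\mathrm{e}^{-izs}$ and no incoming wave. For $\IM z>0$ or $z=0$, this solution is square integrable and either growing or static. Both cases are excluded, since (\ref{pos}) is conserved and positive definite.

For real $z\ne0$ we may take $z>0$, by complex conjugation. Setting $y=p/(iz)$, we obtain from (\ref{bog}) a nonzero solution $r\pm iy$ of the homogeneous system (\ref{uv}) at $\omega=z$. With $d=-D(-z)>0$, this requires
\begin{equation}
D(z+i0)=\frac{A^2d}{A^2+d}<\min(A^2,d).
\end{equation}
Put $e=\Omega+z$. Inside the band, $\IM D=\pi g^2(e)>0$. For $e\le e_-$, convexity of $\Sigma$ gives $D(z)\ge d$. For $e\ge e_+$ we have $D(z)=e+\Sigma(e)-E-A^2$, which increases with $e$ and exceeds $A^2$ by (\ref{cond}). There is thus no zero, and (\ref{uv}) is nonsingular.

Now let $\mathbf y^{in}(s)=\mathbf y_0(s)+\int_0^\infty\varrho(s')\mathbf y_0(s-s')ds'$. This is a freely evolving local field, because the transform of $\varrho$ is smooth. Its difference from $\mathbf y(s)$ is the part of the integral with $s'>s$, which obeys the stated weighted bounds. By (\ref{lin}), any other local field is a free term plus a convolution of $\mathbf y$ with a rapidly decaying kernel, so the same decomposition holds for it. Inserting the decomposition of $c$ into (\ref{bog}) and letting $s\to\infty$ gives (\ref{uv}) and (\ref{cin}). \hfill$\square$

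\section{Decoupling estimate}

We prove Lemma 3. Write each $\tilde Q(s)$ as $\tilde S-K_1(s)$ and commute the factors $\tilde S$ to the right. The commutator of $\tilde S$ with a local field at time $s$ is another local field at time $s$, so the parity of every vertex is preserved. By (\ref{reg}), $\tilde S^i\chi$ has norm at most $C_iR^i$. Up to negligible terms, it has no incoming excitations and at most $R+2i$ local ones.

We take the squared norm in (\ref{cluster}) and normal order all fields with respect to $\alpha_\pm$, which is an exact operator identity. By Lemma 2, a contraction between fields at times $s$ and $s'$ is bounded by $C(1+|s-s'|)^{-2}$. An uncontracted operator at time $s$ annihilates an excitation of the bra or of the ket. Its incoming part gives zero and its outgoing part is negligible. Its local part gives a factor of at most $CR^{1/2}[1+\max(s-\ell,0)]^{-2}$.

Group the vertices into clusters connected by contractions, and integrate each cluster along a spanning tree. A cluster which contains $O$, an uncontracted operator, or a time confined to $[0,3\ell]$ gives at most $C\ell$, apart from the powers of $R$ already noted. Every other cluster gives at most $CT$. Such a cluster is fully contracted, so it has an even number of fields, and its weight is even and at least two.

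The bra and the ket together have weight $2k$, so there are at most $k$ factors of $T$. If one time is confined to $[0,3\ell]$, two vertices are excluded from these clusters and there are at most $k-1$ factors. The total degree is at most $6k+2d$, so the power of $R$ is at most a fixed multiple of $k+d$. Taking the square root proves the lemma. \hfill$\square$

\section{Averages of the exact current}

The current (\ref{J}) is unbounded, so we need a rough bound on the exact state $\Phi(t)$. Let $\Lambda(t)=\sup_{s\le t}\|N_d\Phi(s)\|$. The Heisenberg equation from (\ref{H}) expresses $b(\phi g)$ at time $t$ as a free term plus a convolution of $a$ with an integrable kernel. Hence
\begin{equation}
\|b(\phi g)\Phi(t)\|\le C(\ep^{-1}+\Lambda^{1/2}),\qquad |\langle J_\phi\rangle|\le C(\lambda^{-1}+\Lambda).
\end{equation}
Energy conservation reads $d\langle H-L\rangle/dt=-\langle J_\phi\rangle$ with $\phi(e)=e$. It gives $\lambda\Lambda^2\le C(1+t)(\lambda^{-1}+\Lambda)$, and so $\Lambda\le C(1+t)/\lambda$.

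Let $\Phi'$ be the approximate state and $\Xi=\Phi-\Phi'$. The two averages of $\sqrt{N_d}\,b(\phi g)$ differ by at most
\begin{equation}
\|\Xi\|^{1/2}\|N_d\Xi\|^{1/2}\|b(\phi g)\Phi\|+\|\Xi\|\,\|b^\dag(\phi g)\sqrt{N_d}\,\Phi'\| .
\end{equation}
Here $\|\Xi\|$ is smaller than any prescribed power of $\lambda$, while the other factors are bounded by fixed powers of $1/\lambda$. The difference is therefore negligible, even after integration over time.

\end{document}
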